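\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1.1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prp}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{fct}[thm]{Fact}
\newtheorem{obs}[thm]{Observation}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{exm}[thm]{Example}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{dsc}[thm]{Discussion}
\renewcommand{\theenumi}{\roman{enumi}}

\def\Ind#1#2{#1\setbox0=\hbox{$#1x$}\kern\wd0\hbox to 0pt{\hss$#1\mid$\hss}
\lower.9\ht0\hbox to 0pt{\hss$#1\smile$\hss}\kern\wd0}
\def\ind{\mathop{\mathpalette\Ind{}}\nolimits}
\newcommand{\fC}{\mathfrak C}
\newcommand{\ph}{\varphi}
\newcommand{\om}{\omega}
\newcommand{\ka}{\kappa}
\newcommand{\seq}[1]{\langle #1\rangle}
\newcommand{\rest}{{\upharpoonright}}
\DeclareMathOperator{\tp}{tp}
\DeclareMathOperator{\tS}{S}
\DeclareMathOperator{\Aut}{Aut}
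\DeclareMathOperator{\dpr}{dp-rk}
\DeclareMathOperator{\pwt}{pwt}
\DeclareMathOperator{\wt}{wt}

\title{On forking weight and dp-rank}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that dp-rank bounds forking weight, for arbitrary nonforking
independent sets, over any base set and in any theory. The dp-rank of a
dependent type is exactly the supremum of the weights of its extensions.
We also show that a strongly dependent type can have infinite stable weight,
and that in general dp-rank cannot be replaced with burden.
\end{abstract}

\maketitle

\section{Introduction and Preliminaries}

\subsection{Introduction}
The weight of a type measures on how many independent tuples one of its
realizations can depend. The main theorem on weight in Usvyatsov's paper
\cite{Us} (Theorem 8.11 there) reads as follows. Suppose that $T$ is dependent,
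$A$ is an extension base, and $\{b_i : i<\ka\}$ is an independent set of
realizations of \emph{generically stable} types over $A$. If $\tp(a/Ab_i)$
divides over $A$ for every $i$, then $\dpr(a/A)\ge\ka$. At the end of that
section, removing generic stability from the theorem is singled out as a goal
not yet reached.

We remove it here, together with the assumptions on $T$ and $A$. So
\[
\pwt(p)\le\wt(p)\le\dpr(p)
\]
for every type $p$ in every theory, where independence means only that
$\tp(b_i/Ab_{\neq i})$ does not fork over $A$ for each $i$. For dependent types
the bound is exact once all extensions of $p$ are taken into account. Hence,
among dependent theories, strong dependence and dp-minimality are characterized
by ordinary forking weight.

Let us recall what was known. Adler \cite{Ad} introduced burden, and showed that
it equals dp-rank in dependent theories and the supremum of the weights of
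extensions in simple ones. Onshuus and Usvyatsov \cite{OnUs} treated
thorn-weight in rosy theories, and obtained partial results on forking weight in
section 4 of that paper. Pillay \cite{Pi} gave an account of strong dependence
through generically stable measures. The closest results strengthen the notion
of independence. Shelah \cite{Sh783} introduced strict nonforking, Chernikov
\cite{Ch} characterized burden using strictly invariant sequences, and Kaplan
and Usvyatsov \cite{KaUs} characterized dependence and strong dependence by
weights arising from their study of strict independence. A set is strictly
independent if any indiscernible sequences starting with its members can be made
mutually indiscernible. This is also the property that \cite{Us} establishes for
independent generically stable tuples.

Our proof does not go through this property. We give up both the sequences that
witness dividing and the dividing formulae $\ph_i(x,b_i)$. The pattern is built
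instead from the differences $\neg\ph_i(x,y)\wedge\ph_i(x,y')$ along arbitrary
nonforking sequences, and dividing is only needed to see that these differences
are nonempty. As a result much less than independence is used: it suffices that
the $b_i$ form a nonforking sequence and that each $\ph_i(x,b_i)$ divides over
the earlier terms (Theorem \ref{thm:main}).

\bigskip
The paper has four further sections.

Section 2 deals with dependent types in an arbitrary theory. Its main result is
Lemma \ref{lem:transfer}, which replaces the invariance of nonforking types. A
reader interested only in dependent theories can skip its proof.

Section 3 contains the main theorem, its converse and the consequences for
strong dependence.

Section 4 asks whether a strongly dependent type has finite weight. By section 3
no infinite set witnesses its weight, and in stable theories this implies
finiteness by a theorem of Hyttinen \cite{Hy}. In general the answer is
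negative, even for stable weight. So clauses (i) and (ii) of
\cite[Corollary 8.12]{Us} have to be read as asserting \emph{rudimentary}
finiteness, which is how they are quoted in \cite{OnUs}.

Section 5 shows that the main theorem is false with burden in place of dp-rank,
and ends with the questions that we leave open.

\subsection{Notations}
We work in the monster model $\fC$ of a complete theory $T$ with language $L$.
Sets $A,B,C$ and models $M$ are small. Lower case letters stand for finite
tuples, and $b_{<i}$, $b_{\neq i}$ have the usual meaning. For a possibly
infinite tuple $D$, we write $D\ind_AB$ if $\tp(D/AB)$ does not fork over $A$.
A set $\{b_i:i<\ka\}$ is \emph{independent} over $A$ if $b_i\ind_Ab_{\neq i}$
for all $i$. A set $A$ is an \emph{extension base} if no type over $A$ forks
over $A$; models are extension bases.

\subsection{Preliminaries}
The following properties of forking hold in every theory; see e.g.\
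\cite{ChKa} and \cite[section 2]{KaUs}.

\begin{fct}\label{fct:fork}
Nonforking is invariant, monotone and has finite character. Moreover:
\begin{enumerate}
\item (Extension) If $D\ind_AB$, then for every $C$ there is $D'\equiv_{AB}D$
with $D'\ind_ABC$.
\item (Base monotonicity) If $D\ind_ABC$, then $D\ind_{AB}C$.
\item (Left transitivity) If $D\ind_{AE}B$ and $E\ind_AB$, then $DE\ind_AB$.
\item If $D\ind_Ab$ and $I$ is an $A$-indiscernible sequence starting with $b$,
then $I$ is indiscernible over $AD'$ for some $D'\equiv_{Ab}D$. In particular,
a formula over $Ab$ which divides over $A$ also divides over $AD$.
\end{enumerate}
\end{fct}

\begin{obs}\label{obs:morley}
If $A\subseteq B$ and $b\ind_AB$, then there is a $B$-indiscernible sequence
$J=\seq{c_t:t<\om}$ with $c_0=b$ and $c_t\ind_ABc_{<t}$ for all $t$. Any such
sequence satisfies $J\ind_AB$.
\end{obs}
\begin{proof}
By extension there is an arbitrarily long sequence of realizations $c'_\alpha$
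of $\tp(b/B)$ with $c'_\alpha\ind_ABc'_{<\alpha}$. The Erd\H os--Rado argument
gives a $B$-indiscernible sequence each of whose finite increasing subtuples has
the type over $B$ of an increasing subtuple of the long one. Move its first term
to $b$ by an automorphism over $B$. For the last assertion,
$c_t\ind_{Ac_{<t}}B$ and left transitivity give $c_{\le t}\ind_AB$ by induction
on $t$.
\end{proof}

\begin{dfn}
Let $p\in\tS(A)$. A \emph{weight witness of size $\ka$} for $p$ consists of
$a\models p$ and a set $\{b_i:i<\ka\}$ independent over $A$, such that
$\tp(a/Ab_i)$ divides over $A$ for all $i$. The \emph{pre-weight} $\pwt(p)$ is
the supremum of the sizes of such witnesses. The \emph{weight} $\wt(p)$ is the
supremum of the pre-weights of $p$ and of its nonforking extensions. We say that
$p$ has \emph{rudimentarily finite} weight if none of these types has an
infinite witness.
\end{dfn}

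Requiring every $\tp(b_i/A)$ to be generically stable gives the \emph{stable}
pre-weight and weight of \cite{Us}. In a dependent theory, a type is generically
stable if some infinite nonforking sequence in it is an indiscernible set.

\begin{dfn}
Let $\pi(x)$ be a partial type over $A$. Consider formulae
$\psi_i(x,y_i)\in L(A)$ and rows $\seq{d_{i,t}:t<\om}$ for $i<\ka$.
\begin{enumerate}
\item They form a \emph{randomness pattern} (ict-pattern) of depth $\ka$ for
$\pi$ if the rows are mutually indiscernible over $A$, and for every
$\eta\colon\ka\to\om$ there is $a\models\pi$ such that $\psi_i(a,d_{i,t})$ holds
exactly when $t=\eta(i)$.
\item They form a \emph{dividing pattern} (inp-pattern) of depth $\ka$ for $\pi$
if each $\{\psi_i(x,d_{i,t}):t<\om\}$ is $k_i$-inconsistent for some $k_i<\om$,
and $\pi\cup\{\psi_i(x,d_{i,\eta(i)}):i<\ka\}$ is consistent for every $\eta$.
\end{enumerate}
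The suprema of the depths of these patterns are the \emph{dp-rank} $\dpr(\pi)$
and the \emph{burden} of $\pi$ respectively. We call $\pi$ \emph{strongly
dependent} if it has no randomness pattern of depth $\om$. A theory is strongly
dependent (\emph{dp-minimal}) if there is no randomness pattern of depth $\om$
(of depth $2$) in a single variable.
\end{dfn}

By Ramsey's theorem and compactness, the rows of either kind of pattern may be
taken mutually indiscernible over any given set, and indexed by any infinite
linear order. Parameters of the formulae can be absorbed into the rows. So the
existence of a pattern does not depend on the set over which we view $\pi$.

\subsection{Global Assumptions}
The theory $T$ is \emph{arbitrary}, and $A$ is an arbitrary set, unless we say
otherwise.

\section{Dependent types, patterns and nonforking}

Throughout this section $\pi(x)$ is a partial type over $A$.

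\begin{dfn}
We call $\pi$ \emph{dependent} if there are no $a\models\pi$,
$\ph(x,y)\in L(A)$ and $A$-indiscernible sequence $\seq{c_t:t<\om}$ such that
$\ph(a,c_t)$ holds exactly for odd $t$.
\end{dfn}

The next fact is standard; see \cite[section 2]{KaSi} and \cite[section 5]{Ch}.
Clause (ii) uses that a tuple of realizations of a dependent type has a
dependent type \cite[Theorem 4.11]{KOU}.

\begin{fct}\label{fct:dep}
\begin{enumerate}
\item If $\pi$ is not dependent, it has randomness patterns of every depth.
\item If $\pi$ is dependent, then there are no formula $\rho(z,w)\in L(A)$,
finite tuples $e_t$ $(t<\om)$ of realizations of $\pi$, and tuples $d_s$
$(s\subseteq\om)$ such that $\rho(e_t,d_s)$ holds exactly when $t\in s$.
\end{enumerate}
\end{fct}

\begin{obs}\label{obs:diff}
Let $\pi$ be dependent and $\ph(x,y)\in L(A)$. There are $k<\om$ and a
conjunction $\pi_\ph$ of formulae of $\pi$ such that, writing
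\[
\ph^\partial(x;y,y')=\pi_\ph(x)\wedge\neg\ph(x,y)\wedge\ph(x,y'),
\]
the set $\{\ph^\partial(x;c_{2t},c_{2t+1}):t<\om\}$ is $k$-inconsistent for
every $A$-indiscernible sequence $\seq{c_t:t<\om}$.
\end{obs}
\begin{proof}
Consider the set of formulae saying that $x\models\pi$, that $\seq{y_t:t<\om}$
is $A$-indiscernible, and that $\ph(x,y_t)$ holds exactly for odd $t$. It is
inconsistent, and a finite inconsistent subset provides $k$ and $\pi_\ph$.
\end{proof}

The comparison of the two kinds of patterns is due to Adler \cite{Ad}, see also
\cite{OnUs}. We recall the argument.

\begin{fct}\label{fct:patterns}
If $\pi$ has a dividing pattern of depth $\ka$, then it has a randomness pattern
of depth $\ka$. The converse holds if $\pi$ is dependent.
\end{fct}
\begin{proof}
Take a dividing pattern with mutually $A$-indiscernible rows indexed by
$\mathbb Z$, and let $a\models\pi$ satisfy the formulae in column $0$. In each
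row $a$ satisfies only finitely many other formulae; delete those entries. Now
$a$ satisfies exactly one formula in each row, the rows still have order type
$\mathbb Z$, and by mutual indiscernibility they can be shifted independently.
This gives a randomness pattern. For the converse, group each row of a
randomness pattern into consecutive pairs and use the formulae
$\psi_i^\partial$.
\end{proof}

We need honest definitions in the following form. They are due to Chernikov and
Simon \cite{ChSi}, and were applied to dependent types in
\cite[section 5]{Ch}. The proof is the usual one.

\begin{fct}\label{fct:honest}
Let $\pi$ be dependent, and let $F$ be a nonempty small set of realizations of
$\pi\cup\{\chi(x,c)\}$. Then there are $\theta(x,z)\in L(A)$ and a finite tuple
$e$ of realizations of $\pi$ such that $\theta(x,e)$ holds on $F$ and implies
$\chi(x,c)$.
\end{fct}
\begin{proof}
Let $Q$ be the compact space of global types in $x$ finitely satisfiable in $F$.
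Each $q\in Q$ contains $\pi\cup\{\chi(x,c)\}$. Given $q$, try to choose
$a_t\models q\rest AFa_{<t}$ for $t<\om$ so that $\chi(a_t,c)$ holds exactly for
even $t$. Success would give an $A$-indiscernible sequence of realizations of
$\pi$ on which $\chi(x,c)$ alternates. Conjugates of $\chi(x,c)$ would then cut
out all its subsets, contradicting Fact \ref{fct:dep}(ii). So the construction
stops, necessarily at an odd stage. Hence some $\theta_q(x,e_q)\in q$ implies
$\chi(x,c)$, where $\theta_q\in L(A)$ and $e_q$ is a tuple of realizations of
$\pi$. A finite disjunction of these formulae belongs to every type in $Q$, in
particular to the types realized in $F$.
\end{proof}

If $T$ is dependent, the next lemma is immediate from Shelah's observation that
strong splitting implies dividing \cite{Sh783}.

\begin{lem}\label{lem:transfer}
Let $\pi$ be dependent and $A\subseteq B$. Let $\seq{c_t:t<\om}$ be
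$B$-indiscernible, $d\ind_Bc_0c_1$, and $\psi(x,w),\chi(x,y)\in L(B)$. If
$\pi\cup\{\psi(x,d),\chi(x,c_0)\}$ is consistent, then so is
$\pi\cup\{\psi(x,d),\chi(x,c_1)\}$.
\end{lem}
\begin{proof}
Suppose not. Choose a conjunction $\pi_0$ of formulae of $\pi$ such that
$\pi_0(x)\wedge\psi(x,d)\wedge\chi(x,c_1)$ is inconsistent. By Fact
\ref{fct:fork}(iv) we may assume that the sequence of pairs $c_{2t}c_{2t+1}$ is
indiscernible over $Bd$. Adding finitely many elements of $B$ to $d$ and to the
$c_t$, we may also assume $\psi,\chi\in L$.

For $s\subseteq\om$ put $f(t)=2t$ if $t\in s$ and $f(t)=2t+1$ otherwise. Let
$d_s$ be the image of $d$ under an automorphism over $A$ taking each $c_{f(t)}$
to $c_t$. Then:
\begin{itemize}
\item for $t\in s$ there is
$a_{s,t}\models\pi\cup\{\psi(x,d_s),\chi(x,c_t)\}$;
\item for $t\notin s$ the formula
$\pi_0(x)\wedge\psi(x,d_s)\wedge\chi(x,c_t)$ is inconsistent.
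\end{itemize}
Choose $\sigma_t\in\Aut(\fC/A)$ with $\sigma_t(c_0)=c_t$. Apply Fact
\ref{fct:honest} to $\chi(x,c_0)$ and
$F=\{\sigma_t^{-1}(a_{s,t}):t\in s\subseteq\om\}$, obtaining $\theta(x,e)$, and
put $e_t=\sigma_t(e)$. The formula $\theta(x,e_t)$ implies $\chi(x,c_t)$, and it
holds of $a_{s,t}$ whenever $t\in s$. So for
\[
\rho(z,w)=\exists x\,\big(\pi_0(x)\wedge\psi(x,w)\wedge\theta(x,z)\big)
\]
we have $\rho(e_t,d_s)$ exactly when $t\in s$. This contradicts Fact
\ref{fct:dep}(ii).
\end{proof}

\section{Weight and dp-rank}

\begin{dfn}\label{dfn:chain}
Let $\pi(x)$ be a partial type over $A$. A \emph{weight chain of length $\ka$}
for $\pi$ over $A$ is a sequence $\seq{\ph_i(x,b_i):i<\ka}$, where
$\ph_i(x,y_i)\in L(A)$, such that
\begin{enumerate}
\item $b_i\ind_Ab_{<i}$ for all $i$;
\item $\ph_i(x,b_i)$ divides over $Ab_{<i}$ for all $i$;
\item $\pi\cup\{\ph_i(x,b_i):i<\ka\}$ is consistent.
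\end{enumerate}
\end{dfn}

Note that a subsequence of a weight chain is a weight chain.

\begin{obs}\label{obs:witness}
A weight witness of size $\ka$ for $p\in\tS(A)$ gives a weight chain of length
$\ka$ for $p$ over $A$.
\end{obs}
\begin{proof}
Let $a,\{b_i:i<\ka\}$ be the witness, and choose
$\ph_i(x,b_i)\in\tp(a/Ab_i)$ dividing over $A$. Only (ii) needs an argument. If
$s\subseteq i$ is finite and $j\in i\setminus s$, then $b_j\ind_{Ab_s}b_i$ by
base monotonicity. Left transitivity and finite character give
$b_{<i}\ind_Ab_i$. Now use Fact \ref{fct:fork}(iv).
\end{proof}

The next lemma carries the whole argument. The rows are constructed from the
last to the first, and those already constructed are kept independent from
everything that remains.

\begin{lem}\label{lem:key}
Let $\pi$ be dependent, and let $\seq{\ph_i(x,b_i):i<n}$ be a finite weight
chain for $\pi$ over $A$. Then there are $A$-indiscernible sequences
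$J_i=\seq{c_{i,t}:t<\om}$, $i<n$, such that for every $\eta\colon n\to\om$ the
set
\[
\pi\cup\{\neg\ph_i(x,c_{i,2\eta(i)})\wedge\ph_i(x,c_{i,2\eta(i)+1}):i<n\}
\]
is consistent.
\end{lem}
\begin{proof}
We show by downward induction on $k\le n$ that there are $A$-indiscernible
sequences $J_k,\dots,J_{n-1}$ such that
\begin{itemize}
\item[$(a)_k$] $J_k\dots J_{n-1}\ind_Ab_{<k}$;
\item[$(b)_k$] for every $\eta$, the following formula is consistent with $\pi$:
\[
\bigwedge_{i<k}\ph_i(x,b_i)\ \wedge
\bigwedge_{k\le i<n}\big(\neg\ph_i(x,c_{i,2\eta(i)})\wedge
\ph_i(x,c_{i,2\eta(i)+1})\big).
\]
\end{itemize}
For $k=n$ there is nothing to choose, and $(b)_0$ is the conclusion of the
lemma.

Suppose that $D=J_{k+1}\dots J_{n-1}$ satisfies $(a)_{k+1}$ and $(b)_{k+1}$, and
put $B=Ab_{<k}$. Since $b_k\ind_AB$, Observation \ref{obs:morley} gives a
$B$-indiscernible sequence $J=\seq{c_t:t<\om}$ with
\begin{equation}\label{eq:J}
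c_0=b_k,\qquad c_t\ind_ABc_{<t}\ \text{ for all }t,\qquad J\ind_AB.
\end{equation}
We have $D\ind_ABb_k$. Replacing $D$ with a conjugate over $Bb_k$ does not
affect the induction hypothesis, so by extension we may assume
\begin{equation}\label{eq:D}
D\ind_ABJ.
\end{equation}
We claim that $J_k=J$ works. From \eqref{eq:D} we get $D\ind_{AJ}B$. Together
with $J\ind_AB$ this gives $JD\ind_AB$, which is $(a)_k$.

For $(b)_k$, fix $\eta$ and let $t=\eta(k)$. Let $\psi(x)$ be the conjunction of
the terms of the formula in $(b)_k$ with $i\neq k$. It has parameters in $BD$.
By $(b)_{k+1}$, the set $\pi\cup\{\psi(x),\ph_k(x,c_0)\}$ is consistent. The
tuples $c_0,c_{2t+1}$ start a $B$-indiscernible sequence, and
$D\ind_Bc_0c_{2t+1}$ by \eqref{eq:D}. So by Lemma \ref{lem:transfer}
\[
\Sigma(x)=\pi\cup\{\psi(x),\ph_k(x,c_{2t+1})\}
\]
is a consistent partial type over $C=BDc_{2t+1}$.

Base monotonicity, applied to \eqref{eq:D} and \eqref{eq:J}, gives
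\[
D\ind_{Bc_{2t+1}}c_{2t}\qquad\text{and}\qquad c_{2t+1}\ind_Bc_{2t}.
\]
Hence $Dc_{2t+1}\ind_Bc_{2t}$. The formula $\ph_k(x,c_{2t})$ divides over $B$
because $c_{2t}\equiv_Bb_k$. By Fact \ref{fct:fork}(iv) it divides over $C$. If
$\Sigma$ implied this formula, it would imply all its conjugates over $C$, and
so would be inconsistent. Therefore $\Sigma\cup\{\neg\ph_k(x,c_{2t})\}$ is
consistent, which is $(b)_k$.
\end{proof}

\begin{thm}\label{thm:main}
Let $T$ be any theory, $A$ any set, and $\ka$ a finite or infinite cardinal. If
a partial type $\pi$ over $A$ has a weight chain of length $\ka$ over $A$, then
it has a randomness pattern of depth $\ka$. In particular, for every
$p\in\tS(A)$,
\[
\pwt(p)\le\wt(p)\le\dpr(p).
\]
\end{thm}
\begin{proof}
By Fact \ref{fct:dep}(i) we may assume that $\pi$ is dependent. Let
$\seq{\ph_i(x,b_i):i<\ka}$ be the chain. Consider the following requirements on
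an array $\seq{c_{i,t}:i<\ka,\ t<\om}$: each row is $A$-indiscernible, and for
each $\eta\colon\ka\to\om$ the set
\[
\pi\cup\{\ph_i^\partial(x;c_{i,2\eta(i)},c_{i,2\eta(i)+1}):i<\ka\}
\]
is consistent. They are expressed by a set of formulae over $A$, which is
finitely satisfiable by Lemma \ref{lem:key} applied to finite subchains. So such
an array exists. By Observation \ref{obs:diff}, the formulae $\ph_i^\partial$
and the pairs $c_{i,2t}c_{i,2t+1}$ form a dividing pattern of depth $\ka$. Fact
\ref{fct:patterns} turns it into a randomness pattern.

The last assertion follows from Observation \ref{obs:witness}, since a pattern
for an extension of $p$ is a pattern for $p$.
\end{proof}

\begin{rmk}
In Definition \ref{dfn:chain}(ii), dividing over $A$ would not suffice. In a
dense linear order take $\dots<l_1<l_0<r_0<r_1<\cdots$. The pairs $l_ir_i$ form
a nonforking sequence over $\emptyset$. The formulae $l_i<x<r_i$ divide over
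$\emptyset$ and have a common solution, although the dp-rank is $1$.
\end{rmk}

We turn to the converse. The implication from (i) to (ii) below is a standard
Skolem hull argument, of the kind used for burden in \cite{Ch}.

\begin{thm}\label{thm:equal}
Let $\pi$ be a dependent partial type over $A$ and $\ka$ a cardinal. The
following are equivalent:
\begin{enumerate}
\item $\pi$ has a randomness pattern of depth $\ka$.
\item Some complete extension of $\pi$ to a model containing $A$ has a weight
witness of size $\ka$.
\item $\pi$ has a weight chain of length $\ka$ over some $B\supseteq A$.
\end{enumerate}
Hence $\dpr(\pi)$ is the supremum of the pre-weights, and also of the weights,
of the complete extensions of $\pi$.
\end{thm}
\begin{proof}
Observation \ref{obs:witness} gives (ii)$\Rightarrow$(iii), and Theorem
\ref{thm:main} gives (iii)$\Rightarrow$(i).

Assume (i). By Fact \ref{fct:patterns} there is a dividing pattern
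$\psi_i(x,d_{i,t})$ of depth $\ka$. Expand the theory by Skolem functions. We
may take the rows to be indexed by $\om+\om$ and mutually indiscernible over $A$
in the expanded language. Let $M$ be the $L$-reduct of the Skolem hull of
$A\cup\{d_{i,t}:i<\ka,\ t<\om\}$, and let $b_i=d_{i,\om}$.

Any formula in $\tp(b_i/Mb_{\neq i})$ is satisfied by $d_{i,t}$ for all large
$t<\om$. So this type is finitely satisfiable in $M$, and $\{b_i:i<\ka\}$ is
independent over $M$. The sequence $\seq{d_{i,\om+t}:t<\om}$ is
$M$-indiscernible, so $\psi_i(x,b_i)$ divides over $M$. Any realization of
$\pi\cup\{\psi_i(x,b_i):i<\ka\}$ completes the witness.
\end{proof}

\begin{cor}\label{cor:strong}
\begin{enumerate}
\item In any theory, a strongly dependent type has rudimentarily finite weight.
\item Let $T$ be dependent, $A$ an extension base, and $\{b_i:i<\ka\}$
independent over $A$. If $\dpr(a/A)=n<\om$, then $a\ind_Ab_i$ for all but at
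most $n$ indices $i$.
\item A dependent theory is strongly dependent (dp-minimal) if and only if for
every model $M$, element $a$ and set $\{b_i:i<\ka\}$ independent over $M$, we
have $a\ind_Mb_i$ for all but finitely many $i$ (all but at most one $i$).
\end{enumerate}
\end{cor}
\begin{proof}
Apply Theorems \ref{thm:main} and \ref{thm:equal}. For (ii) and (iii) recall
that in a dependent theory forking equals dividing over extension bases
\cite{ChKa}.
\end{proof}

\section{Strong dependence and infinite weight}

We show that the word ``rudimentarily'' cannot be dropped from Corollary
\ref{cor:strong}(i). A \emph{meet-tree} is a meet-semilattice $(X,\wedge)$ in
which the elements below any given one are linearly ordered. Meet-trees are
dp-minimal \cite{Si1}. By the characterization of dp-rank in \cite{KOU} (see
also \cite[Chapter 4]{Si2}) this has the following consequence.

\begin{fct}\label{fct:tree}
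Given a node $a$ and a family of mutually indiscernible sequences in a pure
meet-tree, one can remove at most one sequence so that the others are mutually
indiscernible over $a$.
\end{fct}

In expansions of a tree, \emph{tree type} and \emph{tree-indiscernible} will
refer to the nodes of the tuples involved, in the language $\{\wedge\}$.

Kaplan and Shelah \cite{KaSh} used colored trees to produce types with
infinitely many coheirs. We use the same device, and give a node of the $n$th
color $n$ coordinates in a pure set.

\begin{exm}\label{exm:colors}
Take two sorts $X,K$, a function $\wedge$ on $X$, a constant $*$ in $K$, and
functions $g_{n,i}\colon X\to K$ for $i<n<\om$. Let $T_\forall$ say that $X$ is
a meet-tree, and that for each node $u$ there is at most one $n$ such that
$g_{n,i}(u)\neq*$ for some $i$.

Restrict the language to $n\le N$. The finite models form a uniformly locally
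finite Fra\"\i ss\'e class, since finite meet-trees amalgamate disjointly and the
last axiom concerns one node at a time. The reduct of the limit to a smaller $N$
is the corresponding limit: to check the extension property, give the omitted
functions the value $*$ on new nodes. The union $T_1$ of the theories of these
limits is therefore complete, eliminates quantifiers, and is the model
completion of $T_\forall$.
\end{exm}

\begin{lem}\label{lem:strongdep}
$T_1$ is strongly dependent.
\end{lem}
\begin{proof}
Suppose there is a randomness pattern of depth $\om$ in one variable, and let
$a$ correspond to the path $\eta(i)=i$. If $a$ is a node, remove at most one row
as in Fact \ref{fct:tree}. Let $C_t$ be the substructure generated by the $t$th
column, enumerated by terms. The sequence $\seq{C_t:t<\om}$ is indiscernible,
and is tree-indiscernible over $a$ if $a$ is a node. By the choice of $\eta$,
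the types $\tp(C_t/a)$ are pairwise distinct for large $t$.

Suppose for the moment that $a$ is a node and $C_t$ contains nodes. If
$a\wedge c<a\wedge c'$, then $a\wedge c=c\wedge c'$. So at most one of the meets
of $a$ with nodes of $C_t$ lies outside $C_t$. Choose nodes $c_t\in C_t$, all in
the same position, such that $X(C_t)\cup\{a,u_t\}$ is closed under $\wedge$,
where $u_t=a\wedge c_t$. The sequence $u_t$ is constant or strictly monotone. If
it increases then $u_t=c_t\wedge c_{t+1}$, and if it decreases then
$u_t=c_t\wedge c_{t-1}$. In these two cases keep only the odd $t$, and replace
$C_t$ with the substructure generated by $C_tu_t$. This preserves the properties
of the sequence stated in the first paragraph.

In all cases we now have a fixed tuple $\bar a$, equal to $a$ or to $au_0$, such
that the nodes of $C_t\bar a$ are closed under $\wedge$ and their tree type does
not depend on $t$. Let $E$ consist of the elements of $K$ that occur in $\bar a$
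or are values of some $g_{n,i}$ on $\bar a$. By the last axiom of $T_\forall$,
the set $E$ is finite. By indiscernibility, an element of $E$ occurs either in
at most one $C_t$, or in all of them in the same positions. So the
quantifier-free type of $C_t\bar a$ is eventually constant, a contradiction.
\end{proof}

\begin{prp}\label{prp:infinite}
Over every model $M$ of the strongly dependent theory $T_1$ there is a $1$-type
whose weight and stable weight both equal $\om$.
\end{prp}
\begin{proof}
Let $\beta$ be a maximal chain in $X(M)$. It has no greatest element. Let $p(x)$
say that $x$ lies above all of $\beta$ and that $g_{n,i}(x)=*$ for all $n,i$.
For $m\in X(M)$ there is $u\in\beta$ with $u\not\le m$, and then $p$ implies
$x\wedge m=u\wedge m$. So $p$ determines a complete type over $M$.

Let $U$ be the set of nodes of $\fC$ above all of $\beta$; it is closed under
$\wedge$. Fix $n\ge1$ and extend $\fC$ to a model of $T_\forall$ as follows.
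Insert a new node $v$ above $\beta$ and below all of $U$, and a new leaf $x>v$
with $x\wedge c=v$ for all $c\in U$. Let $g_{n,0}(v),\dots,g_{n,n-1}(v)$ be
distinct new elements of $K$, and let all other values on $v$ and $x$ be $*$. By
quantifier elimination this describes a global type $p_n(x)\supseteq p$. It is
invariant over $M$, so it does not fork over $M$.

Let $e\models p$ and $B=Me$. Then $B$ is a substructure with $K(B)=K(M)$. Take
$a\models p_n\rest B$ and put $k_i=g_{n,i}(a\wedge e)$ for $i<n$. These are
distinct elements of $K\setminus K(M)$. Let $r(y)$ be the global type of a new
element of $K$. It is $\emptyset$-invariant and its Morley sequences are
indiscernible sets, so $r\rest B$ is generically stable. As
$k_i\models r\rest Bk_{\neq i}$, the $k_i$ are independent over $B$. Finally,
$g_{n,i}(x\wedge e)=k_i$ divides over $B$ along a Morley sequence of $r$.

So the nonforking extension $p_n\rest B$ of $p$ has stable pre-weight at least
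$n$, for every $n$. The upper bound $\om$ comes from Lemma \ref{lem:strongdep}
and Corollary \ref{cor:strong}(i).
\end{proof}

\section{Weight and burden}

Burden is at most dp-rank, and it bounds weight in simple theories. So one may
hope to prove Theorem \ref{thm:main} for burden. This fails as badly as
possible.

In a finite graph-theoretic tree, let $m(u,v,w)$ be the median of three nodes.
The \emph{hull} of a set of nodes is the least subtree containing it. The
nearest-point projection onto a nonempty subtree preserves medians.

\begin{exm}\label{exm:subtrees}
Let $\mathcal K$ be the class of finite structures $(X,Y,m,g)$ of the following
form. The sort $X$ is a nonempty tree with median $m$. Each \emph{label}
$y\in Y$ names a nonempty subtree $S_y$, and $g_y=g(\cdot,y)\colon X\to S_y$ is
the nearest-point projection. Different labels may name the same subtree. Note
that $x\in S_y$ is expressed by $g_y(x)=x$.

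Let $C$ be a substructure with at least one node, and $y\in Y(C)$. Since $g_y$
preserves medians,
\begin{equation}\label{eq:hull}
g_y\text{ maps the hull of }X(C)\text{ onto the hull of }S_y\cap X(C).
\end{equation}
So an extension of $C$ is obtained by subdividing edges, hanging new trees at
nodes, and adding labels. An old $S_y$ can grow beyond its hull only into trees
hung at points of that hull.

The class $\mathcal K$ has amalgamation. Given two extensions, merge the two
subdivisions of each edge, keep all the hanging trees, and let $S_y$ be the hull
of the nodes assigned to $y$ on either side. By the preceding description, the
trace of $S_y$ on the hull of a side containing $y$ is the hull of the subtree
given on that side. So projections are preserved. Amalgamating over a single
node gives joint embedding.

The class is also uniformly locally finite. Indeed, if $S_{y'}$ and $S_{y''}$
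are disjoint, then $g_{y''}g_{y'}$ is constant, and otherwise
$g_{y''}g_{y'}(z)\in\{g_{y'}(z),g_{y''}(z)\}$. So the nodes generated by given
nodes and labels form the median closure of those obtained by applying at most
two projections.

Thus $\mathcal K$ has an $\om$-categorical Fra\"\i ss\'e limit. In its theory
$T_2$, the type of a tuple containing a node is determined by its
quantifier-free type.
\end{exm}

\begin{prp}\label{prp:burden}
In $T_2$ the type of a node over $\emptyset$ has burden $1$, and has weight
witnesses of every size.
\end{prp}
\begin{proof}
One can always add a label naming the whole tree. So there is a global type
$r(y)$ saying that $y$ is new and $S_y$ contains every node of $\fC$. It is
complete and $\emptyset$-invariant. Let $a$ be a node, and let $b_i$ $(i<\ka)$
be distinct labels with $a\in S_{b_i}$. Together they form a substructure with a
single node, so $b_i\models r\rest ab_{\neq i}$. Hence the $b_i$ are independent
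over $\emptyset$. All labels have the same type, and there are infinitely many
pairwise disjoint $S_y$, so $x\in S_{b_i}$ divides over $\emptyset$. This is a
witness of size $\ka$.

The burden is at least $1$ since the type is not algebraic. Suppose there is a
dividing pattern of depth $2$. Fix a node $o$, and make $X$ a meet-tree by
$u\wedge v=m(o,u,v)$. We may assume that the rows are indexed by $\mathbb Z$ and
mutually indiscernible over $o$, and that their entries enumerate finite
substructures containing $o$. Let $a$ satisfy both formulae in column $0$. By
Fact \ref{fct:tree}, one of the rows, say $\seq{C_t:t\in\mathbb Z}$, is
tree-indiscernible over $a$. Let its formulae be $k$-inconsistent. We reach a
contradiction by finding $a'$ with $a'C_t\equiv aC_0$ for all $0\le t<k$.

Let $u_t=a\wedge c_t$ be the largest meet of $a$ with a node of $C_t$, where the
$c_t\in C_t$ are all in the same position. We first find a node $v\le a$ such
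that
\begin{equation}\label{eq:v}
u_0\le v\qquad\text{and}\qquad C_t\equiv_vC_0\ \text{ for }0\le t<k.
\end{equation}
If $u_t$ is constant, take $v=u_0$. It lies in the hull of every $X(C_t)$, and
the tree type of $C_tv$ is constant. By \eqref{eq:hull}, the projections of $v$
are determined by this tree type and the type of $C_t$, so \eqref{eq:v} holds.
If $u_t$ is not constant, reverse the row if necessary so that it increases, and
take $v=u_k=c_k\wedge c_{k+1}$. Then \eqref{eq:v} holds by indiscernibility.

Let $C_t^+$ be generated by $C_tv$. The nodes of $C_0^+$ lie in the hull of
$X(C_0)\cup\{v\}$, so their meets with $a$ are at most $v$. Hence the
substructure generated by $C_0^+a$ is obtained from $C_0^+$ by hanging at $v$ a
path $P$ that ends in $a$ (trivial if $a=v$). For $y\in Y(C_0)$, the subtree
$S_y$ meets $P$ in an initial segment if $v\in S_y$, and misses $P$ otherwise.

Let $D$ be generated by $C_0^+,\dots,C_{k-1}^+$. Hang a new copy of $P$ at $v$
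in $D$. For $0\le t<k$ and $y\in Y(C_t)$, extend $S_y$ along this copy as far as
the subtree of the corresponding label of $C_0$ extends along $P$. This is well
defined, because a label common to two of the $C_t$ occurs in all of them in the
same positions. By \eqref{eq:v} only subtrees containing $v$ are extended, so we
obtain an extension of $D$ in $\mathcal K$. Embed it into $\fC$ over $D$, and let
$a'$ be the end of the new path. Then $a'C_t^+$ and $aC_0^+$ have the same
quantifier-free type for $0\le t<k$, as required.
\end{proof}

\begin{dsc}
The two examples leave two natural questions unanswered. First, the base in
Proposition \ref{prp:burden} is not a model. We do not know whether burden
bounds pre-weight over models, even in NTP$_2$ theories. Our proof does not
cover this case, since without dependence the formulae $\ph^\partial$ need not
be inconsistent along a nonforking sequence. Second, Proposition
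\ref{prp:infinite} uses infinitely many different nonforking extensions of $p$.
We do not know whether the pre-weight of a strongly dependent type is always
finite.
\end{dsc}

\end{document}
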